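\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amssymb,amsmath,stmaryrd,proof}

\newcommand{\lbi}{\mathsf{LBI}}
\newcommand{\elbi}{\eta\mathsf{LBI}}
\newcommand{\fbi}{\mathsf{fBI}}
\newcommand{\rn}[1]{\mathsf{#1}}
\newcommand{\lr}[1]{{#1}_{\mathsf{L}}}
\newcommand{\rr}[1]{{#1}_{\mathsf{R}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\lol}{\multimap}
\newcommand{\emp}{\varnothing}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\foc}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Focusing Principle for the Logic of Bunched Implications}
\author{Claude}
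\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Focusing Principle for BI}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Gheorghiu and Marin derive the completeness of focused proof-search for the logic of Bunched Implications (BI) from cut-elimination in a focused calculus $\fbi$. We give a shorter proof that rewrites no derivations: BI is interpreted in sets of neutral contexts, and an induction on formulas bounds the interpretation by focused provability. The statement needs one correction. The original argument takes weakening to be admissible in $\fbi$; it is not, and we give a counterexample to the theorem as printed. With weakening allowed where contraction already is, between phases, we prove completeness for all of BI and every polarisation. The given proof may contain cuts, and the two non-atomic identity axioms of $\fbi$ are not needed.
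\end{abstract}

\section{Introduction}

The \emph{logic of Bunched Implications} (BI)~\cite{OP99,Pym02} underlies the assertion language of Separation Logic~\cite{Rey02}. It has an additive and a multiplicative conjunction, each with its own implication and its own context-former. Contexts are therefore trees, and weakening and contraction may act at any depth in them. This makes arguments that transform proofs long and delicate. In this work we prove the completeness of focused proof-search for BI without any such transformation.

A \emph{focused} proof~\cite{And92} alternates between two kinds of phase. In one, invertible rules are applied until none is left. In the other, a single formula is chosen and decomposed for as long as its polarity stays the same. The sequents between phases are called \emph{neutral}, and the \emph{focusing principle} says that no provable sequent is lost by this discipline. For BI it is due to Gheorghiu and Marin~\cite{GM21}. They define a nested calculus $\elbi$ and a focused calculus $\fbi$, and their main theorem states that an unfocused polarised sequent is provable in $\fbi$ whenever its depolarisation is provable in $\elbi$.

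Their argument, the only one we know for BI, follows Laurent~\cite{Lau04}. Each unfocused rule is simulated in $\fbi$ using cut and two non-atomic identity axioms, $\rn{P}$ and $\rn{N}$. The cuts are then removed by a case analysis on the rules above them, which terminates by a multiset ordering on triples. Whether $\rn{P}$ and $\rn{N}$ can be dropped is left open. For intuitionistic logic, Simmons~\cite{Sim14} gives a streamlined syntactic proof, which still rests on cut-admissibility and identity expansion in the focused calculus.

We use instead Okada's semantic method for cut-elimination~\cite{Oka02}. The closest earlier work is that of Bastenhof~\cite{Bas11}, who applies this method to focusing in classical non-associative Lambek calculi, and that of Galatos and Jipsen~\cite{GJ17} and Frumin~\cite{Fru22}, who apply it to unfocused BI. Our closure operator is of the kind used in~\cite{GJ17}. We also borrow patterns from~\cite{And01,Zei09}, and the description of positive formulas by values and negative ones by tests from realisability~\cite{Mun09}; normalisation by evaluation for polarised calculi~\cite{AS19} is a related technique. Two choices keep the present proof short. The model consists of neutral contexts only, and needs no invertibility lemmas (compare~\cite{Fru22}). The interpretation ignores shifts and the polarity of conjunctions, so no intermediate polarised calculus is needed (compare~\cite{Bas11}). The completeness proof never analyses a focused derivation, assumes no cut-elimination theorem, and is given with all its cases.

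Weakening requires care. It is not a rule of $\fbi$, but the cut reductions of~\cite{GM21} use it as an admissible one. We show that it is not admissible, and that \emph{the completeness theorem is false for the rules exactly as printed} (Proposition~\ref{prop:counter}). We therefore make weakening explicit, on neutral sequents only, which is how $\fbi$ already treats contraction. The phases are unchanged, and any sound and complete repair must admit this rule. With this correction we prove the whole theorem, and strengthen it in two ways: the given proof may be any proof in the standard calculus $\lbi$, cuts included, and the focused proof uses neither $\rn{P}$ nor $\rn{N}$.

Section~\ref{sec:BI} recalls the syntax of BI and the calculi $\lbi$ and $\elbi$. Section~\ref{sec:foc} treats the focused system: Sections~\ref{sec:pol} and~\ref{sec:calc} give its syntax and rules, with the counterexample; Section~\ref{sec:model} builds the model; and Section~\ref{sec:comp} proves completeness. The proof lies entirely in these last two subsections. Section~\ref{sec:conc} closes with some discussion.

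\section{Presentations of BI}\label{sec:BI}

\subsection{Syntax}

\begin{definition}[Formula]
With $A$ ranging over propositional letters, formulas are given by
\[
\phi ::= A \mid \top \mid \top^* \mid \bot \mid \phi\land\phi \mid \phi\lor\phi \mid \phi\to\phi \mid \phi*\phi \mid \phi\wand\phi .
\]
\end{definition}

\begin{definition}[Nest]
A \emph{nest} is an expression of the grammar
\[
\Gamma,\Delta ::= \phi \mid \emp_+ \mid \emp_\times \mid \Gamma+\Delta \mid \Gamma\times\Delta ,
\]
taken modulo the congruence that makes $(+,\emp_+)$ and $(\times,\emp_\times)$ commutative monoids. We write $\Gamma\{\square\}$ for a nest with exactly one occurrence of a hole $\square$, and $\Gamma\{\Delta\}$ for the result of filling the hole with $\Delta$.
\end{definition}

Thus nests are bunches up to coherent equivalence. Our $\Gamma+\Delta$ and $\Gamma\times\Delta$ are traditionally written $(\Gamma;\Delta)$ and $(\Gamma,\Delta)$, and in~\cite{GM21} they are $\{\Gamma,\Delta\}_+$ and $\{\Gamma,\Delta\}_\times$. Since $\Delta=\Delta+\emp_+=\Delta\times\emp_\times$, any position may be regarded as additive or as multiplicative, so we do not mark holes with a kind.

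Flattening gives each nest a unique normal form, in which additive and multiplicative multisets alternate and none is a singleton; this is the representation of~\cite{Don05,GM21}. In particular, a nest is uniquely a sum of zero or more \emph{components}, each a formula or a multiplicative multiset. Only the counterexample uses normal forms.

\begin{example}
The nest $A+\emp_\times+\emp_\times$ has three components. The nest $A\times(\emp_\times+B)$ has one, namely itself. The nest $A\times(\emp_\times+\emp_+)$ is equal to $A$.
\end{example}

To treat the two families of connectives together, we let $\circ$ range over $\{+,\times\}$ and put
\[
(1_+,\ \otimes_+,\ \lol_+) := (\top,\ \land,\ \to),
\qquad
(1_\times,\ \otimes_\times,\ \lol_\times) := (\top^*,\ *,\ \wand).
\]

\subsection{Sequent Calculus}

\begin{definition}[System $\lbi$]
The calculus $\lbi$~\cite{Pym02} has the rules of Figure~\ref{fig:lbi}, including $\rn{cut}$. Exchange is implicit in the use of nests.
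\end{definition}

\begin{figure}[t]
\fbox{\begin{minipage}{.96\linewidth}\centering\small
$\infer[\rn{Ax}]{A\seq A}{}
\quad
\infer[\lr\bot]{\Gamma\{\bot\}\seq\chi}{}
\quad
\infer[\rr{1}]{\emp_\circ\seq 1_\circ}{}
\quad
\infer[\lr{1}]{\Gamma\{1_\circ\}\seq\chi}{\Gamma\{\emp_\circ\}\seq\chi}$
\\[1.5ex]
$\infer[\rr\otimes]{\Gamma\circ\Delta\seq\phi\otimes_\circ\psi}{\Gamma\seq\phi & \Delta\seq\psi}
\quad
\infer[\lr\otimes]{\Gamma\{\phi\otimes_\circ\psi\}\seq\chi}{\Gamma\{\phi\circ\psi\}\seq\chi}$
\\[1.5ex]
$\infer[\rr\lol]{\Gamma\seq\phi\lol_\circ\psi}{\Gamma\circ\phi\seq\psi}
\quad
\infer[\lr\lol]{\Gamma\{\Delta\circ(\phi\lol_\circ\psi)\}\seq\chi}{\Delta\seq\phi & \Gamma\{\psi\}\seq\chi}$
\\[1.5ex]
$\infer[\rr\lor]{\Gamma\seq\phi_1\lor\phi_2}{\Gamma\seq\phi_i}
\quad
\infer[\lr\lor]{\Gamma\{\phi\lor\psi\}\seq\chi}{\Gamma\{\phi\}\seq\chi & \Gamma\{\psi\}\seq\chi}$
\\[1.5ex]
$\infer[\W]{\Gamma\{\Delta+\Delta'\}\seq\chi}{\Gamma\{\Delta\}\seq\chi}
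\quad
\infer[\rn{C}]{\Gamma\{\Delta\}\seq\chi}{\Gamma\{\Delta+\Delta\}\seq\chi}
\quad
\infer[\rn{cut}]{\Gamma\{\Delta\}\seq\chi}{\Delta\seq\phi & \Gamma\{\phi\}\seq\chi}$
\end{minipage}}
\caption{Sequent Calculus $\lbi$, where $\circ\in\{+,\times\}$ and $i\in\{1,2\}$}\label{fig:lbi}
\end{figure}

\subsection{Nested Calculus}

\begin{definition}[System $\elbi$]
The calculus $\elbi$~\cite{GM21} is obtained from $\lbi$ by deleting $\W$ and $\rn{cut}$ and replacing six rules by the following variants.
\begin{gather*}
\infer[\rn{Ax}]{\Gamma+A\seq A}{}
\qquad
\infer[\rr\top]{\Gamma\seq\top}{}
\\[1ex]
\infer[\rr\land]{\Gamma\seq\phi\land\psi}{\Gamma\seq\phi & \Gamma\seq\psi}
\qquad
\infer[\rr{*}]{(\Gamma\times\Delta)+\Delta'\seq\phi*\psi}{\Gamma\seq\phi & \Delta\seq\psi}
\\[1ex]
\infer[\lr\to]{\Gamma\{\Delta+(\phi\to\psi)\}\seq\chi}{\Delta\seq\phi & \Gamma\{\Delta+\psi\}\seq\chi}
\qquad
\infer[\lr\wand]{\Gamma\{\Delta\times(\Delta'+(\phi\wand\psi))\}\seq\chi}{\Delta\seq\phi & \Gamma\{\psi\}\seq\chi}
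\end{gather*}
\end{definition}

Each variant is the $\lbi$ rule followed by $\rn{C}$ (for $\rr\land$ and $\lr\to$) or by $\W$ (for the other four). Hence every sequent provable in $\elbi$ is provable in $\lbi$.

\section{A Focused System}\label{sec:foc}

\subsection{Polarisation}\label{sec:pol}

Fix an arbitrary partition of the letters into positive letters $A^+$ and negative letters $A^-$.

\begin{definition}[Polarised Syntax]
Positive formulas $P,Q$ and negative formulas $N,M$ are given by
\begin{align*}
P,Q &::= L \mid P\lor Q \mid P*Q \mid P\land^+Q \mid \top^+ \mid \top^* \mid \bot
& L &::= \dn N \mid A^+\\
N,M &::= R \mid P\to N \mid P\wand N \mid N\land^-M \mid \top^-
& R &::= \up P \mid A^-
\end{align*}
In polarised formulas, $1_+$ and $\otimes_+$ stand for $\top^+$ and $\land^+$.
\end{definition}

\begin{definition}[Polarised Sequents]
A nest is \emph{positive} if all its formulas are positive, and \emph{neutral} if all are of the form $L$. The letters $X,Y,Z$ always denote neutral nests, and $X\{\square\}$ a neutral nest with a hole. Polarised sequents have the three forms
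\[
\Gamma\seq N \quad(\Gamma\text{ positive}),
\qquad X\seq\foc{P},
\qquad X\{\foc{N}\}\seq R .
\]
The first is \emph{unfocused} and the others are \emph{focused}. An unfocused sequent $X\seq R$ is \emph{neutral}.
\end{definition}

\begin{definition}[Depolarisation]
The map $\floor{\cdot}$ erases shifts, polarity marks and focus brackets from a formula, nest or sequent.
\end{definition}

Every sequent of BI is the depolarisation of an unfocused sequent: choose a polarity for each occurrence of $\land$ and $\top$, and insert shifts where the grammar requires them. Any number of further shifts is allowed.

\subsection{Focused Calculus}\label{sec:calc}

\begin{definition}[Systems $\fbi$ and $\fbi+\W$]
The calculus $\fbi$~\cite{GM21} has the rules of Figure~\ref{fig:fbi}. The calculus $\fbi+\W$ also has weakening on neutral sequents:
\[
\infer[\W]{X\{Y+Z\}\seq R}{X\{Y\}\seq R}
\]
\end{definition}

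\begin{figure}[t]
\fbox{\begin{minipage}{.96\linewidth}\centering\small
\textbf{Focused}\\[1ex]
$\infer[\rn{Ax}^+]{X+A^+\seq\foc{A^+}}{}
\quad
\infer[\rn{Ax}^-]{X+\foc{A^-}\seq A^-}{}
\quad
\infer[\rr{\top^+}]{X\seq\foc{\top^+}}{}$
\\[1.5ex]
$\infer[\rn{P}]{X+\dn\up P\seq\foc{P}}{}
\quad
\infer[\rn{N}]{X+\foc{N}\seq\up\dn N}{}
\quad
\infer[\rr{\top^*}]{X+\emp_\times\seq\foc{\top^*}}{}$
\\[1.5ex]
$\infer[\rr\lor]{X\seq\foc{P_1\lor P_2}}{X\seq\foc{P_i}}
\quad
\infer[\lr{\land^-}]{X\{\foc{N_1\land^-N_2}\}\seq R}{X\{\foc{N_i}\}\seq R}
\quad
\infer[\lr{\top^-}]{X\{\foc{\top^-}\}\seq R}{X\{\emp_+\}\seq R}$
\\[1.5ex]
$\infer[\rr{\land^+}]{X+Y\seq\foc{P\land^+Q}}{X\seq\foc{P} & Y\seq\foc{Q}}
\quad
\infer[\lr\to]{X\{Z+\foc{P\to N}\}\seq R}{Z\seq\foc{P} & X\{Z+\foc{N}\}\seq R}$
\\[1.5ex]
$\infer[\rr{*}]{(X\times Y)+Z\seq\foc{P*Q}}{X\seq\foc{P} & Y\seq\foc{Q}}
\quad
\infer[\lr\wand]{X\{Z\times(Y+\foc{P\wand N})\}\seq R}{Z\seq\foc{P} & X\{\foc{N}\}\seq R}$
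\\[2ex]
\textbf{Neutral}\\[1ex]
$\infer[\rr\up]{X\seq\up P}{X\seq\foc{P}}
\quad
\infer[\lr\up]{X\{\foc{\up P}\}\seq R}{X\{P\}\seq R}
\quad
\infer[\rr\dn]{X\seq\foc{\dn N}}{X\seq N}$
\\[1.5ex]
$\infer[\lr\dn]{X\{\dn N\}\seq R}{X\{\foc{N}\}\seq R}
\quad
\infer[\rn{C}]{X\{Y\}\seq R}{X\{Y+Y\}\seq R}$
\\[2ex]
\textbf{Unfocused}\\[1ex]
$\infer[\rr{\top^-}]{\Gamma\seq\top^-}{}
\quad
\infer[\rr{\land^-}]{\Gamma\seq N\land^-M}{\Gamma\seq N & \Gamma\seq M}
\quad
\infer[\rr\lol]{\Gamma\seq P\lol_\circ N}{\Gamma\circ P\seq N}$
\\[1.5ex]
$\infer[\lr\bot]{\Gamma\{\bot\}\seq N}{}
\quad
\infer[\lr\lor]{\Gamma\{P\lor Q\}\seq N}{\Gamma\{P\}\seq N & \Gamma\{Q\}\seq N}$
\\[1.5ex]
$\infer[\lr{1}]{\Gamma\{1_\circ\}\seq N}{\Gamma\{\emp_\circ\}\seq N}
\quad
\infer[\lr\otimes]{\Gamma\{P\otimes_\circ Q\}\seq N}{\Gamma\{P\circ Q\}\seq N}$
\end{minipage}}
\caption{System $\fbi$}\label{fig:fbi}
\end{figure}

\begin{theorem}[Soundness]\label{thm:sound}
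If a polarised sequent is provable in $\fbi+\W$, then its depolarisation has a $\rn{cut}$-free proof in $\lbi$.
\end{theorem}
\begin{proof}
Depolarise each rule. A shift rule then has the same premiss and conclusion. The rule $\lr{\land^-}$ becomes $\W$ followed by $\lr\land$, and $\rr{\top^*}$ becomes $\rr{1}$ followed by $\W$. The axioms $\rn{P}$ and $\rn{N}$ become weakenings of sequents $\phi\seq\phi$, which have $\rn{cut}$-free proofs by induction on $\phi$. Every other rule becomes $\W$ or a rule of $\elbi$ or $\lbi$ other than $\rn{cut}$. \qed
\end{proof}

The rules of $\fbi$ have some weakening built in, but not enough. The example below uses the interaction between weakening and the multiplicative unit law, which Arisaka~\cite{Ari16} identified as an obstacle to absorbing the structural rules of $\lbi$. It is not needed for the completeness proof.

\begin{proposition}[Incompleteness without Weakening]\label{prop:counter}
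Let $A$ be a positive letter and $F=\dn((\top^*\land^+\top^*)\to\top^-)$. The sequent
\[
A\times(\emp_\times+F)\seq\up A
\]
is not provable in $\fbi$, although its depolarisation is provable in $\elbi$.
\end{proposition}
\begin{proof}
Since $A\times(\emp_\times+\emp_+)=A$, the following is a proof in $\elbi$.
\[
\infer[\lr\to]{A\times(\emp_\times+((\top^*\land\top^*)\to\top))\seq A}{
 \infer[\rr\land]{\emp_\times\seq\top^*\land\top^*}{
   \infer[\rr{1}]{\emp_\times\seq\top^*}{} & \infer[\rr{1}]{\emp_\times\seq\top^*}{}}
 &
 \infer[\lr{1}]{A\times(\emp_\times+\top)\seq A}{\infer[\rn{Ax}]{A\seq A}{}}}
\]
In $\fbi$ the left premiss needs two copies of $\emp_\times$, and the right premiss cannot dispose of them. To make this precise, call a nest \emph{blocked} if its formulas are among $A$ and $F$, and $A$ is not one of its components. The nest $A\times(\emp_\times+F)$ is blocked. Counting components with multiplicity, we claim:
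\begin{quote}
$(\dagger)$ If $X\{Y\}$ is blocked and $Z$ has at least two components, each of which occurs as a component of $Y$, then $X\{Z\}$ is blocked.
\end{quote}
Let $X_1\{\square\}$ be the component of $X\{\square\}$ that contains the hole. The other components also occur in $X\{Y\}$, so none is $A$. If $X_1\{\square\}=\square$, the components of $Z$ occur as components of $X\{Y\}$, so none is $A$. Otherwise $X_1\{\square\}$ is a multiplicative multiset with at least two elements. Filling the hole with $Z$ makes no multiset smaller, so $X_1\{Z\}$ is again such a multiset. This proves $(\dagger)$.

Suppose that $\fbi$ proves $X_0\seq\up A$ for some blocked $X_0$, and take a smallest such proof. The axiom $\rn{P}$ does not apply to nests built from $A$ and $F$, and neither $\rn{N}$ nor $\rn{Ax}^-$ has consequent $\up A$. The sequent is neutral, so there are three possible last rules.
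\begin{itemize}
\item $\rr\up$. The premiss must be an instance of $\rn{Ax}^+$, so $A$ is a component of $X_0$, a contradiction.
\item $\rn{C}$. Here $X_0=X\{Y\}$ and the premiss is $X\{Y+Y\}\seq\up A$. Its nest is blocked, trivially if $Y=\emp_+$ and by $(\dagger)$ otherwise. This contradicts minimality.
\item $\lr\dn$. The principal formula is $F$, so the rule above is $\lr\to$, whose right premiss comes from $\lr{\top^-}$. Thus $X_0=X\{Z+F\}$, and there are smaller proofs of $Z\seq\foc{\top^*\land^+\top^*}$ and $X\{Z\}\seq\up A$. The first consists of $\rr{\land^+}$ and two instances of $\rr{\top^*}$, so $Z$ has at least two components. By $(\dagger)$ with $Y=Z+F$, the nest $X\{Z\}$ is blocked, again contradicting minimality. \qed
\end{itemize}
\end{proof}

As $A=A\times\emp_\times$, this sequent follows by one weakening from the provable sequent $A\seq\up A$. So $\W$ is not admissible in $\fbi$. On the other hand, $\lbi$ has weakening, so $\W$ is admissible in every calculus that is sound and complete for $\lbi$ on unfocused sequents. In this sense, adding $\W$ is the least correction that can give the focusing principle for BI.

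\subsection{A Syntactic Model}\label{sec:model}

From now on, $\vdash$ denotes provability in $\fbi+\W$ \emph{without} the axioms $\rn{P}$ and $\rn{N}$.

\begin{definition}[Test, Closed Set]
A \emph{test} $T$ is a neutral sequent with a hole, $Z\{\square\}\seq R$, and $T\{\Delta\}$ denotes $Z\{\Delta\}\seq R$. A neutral nest $X$ \emph{passes} $T$ if $\vdash T\{X\}$. For a set $K$ of tests, $K^\perp$ is the set of neutral nests that pass every test in $K$. Sets of the form $K^\perp$ are \emph{closed}.
\end{definition}

Any intersection of closed sets is closed, so every set $\alpha$ of neutral nests has a least closed superset $\cl\alpha$. For sets $\alpha,\beta$ of neutral nests and a negative formula $N$, put
\begin{gather*}
\alpha\circ\beta := \{X\circ Y : X\in\alpha,\ Y\in\beta\},
\qquad
\alpha\lol_\circ\beta := \{X : \{X\}\circ\alpha\subseteq\beta\},\\
\UU(N) := \{X : {}\vdash X\seq N\}.
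\end{gather*}
Each $\UU(R)$ is closed, since it is defined by the single test $\square\seq R$.

\begin{lemma}[Closed Sets]\label{lem:closed}
Let $\gamma$ be closed.
\begin{enumerate}
\item If $X\in\gamma$, then $X+Y\in\gamma$. If $X+X\in\gamma$, then $X\in\gamma$.
\item For every $Z\{\square\}$, the set $\{X : Z\{X\}\in\gamma\}$ is closed. So is every $\alpha\lol_\circ\gamma$.
\item If $\alpha\circ\beta\subseteq\gamma$, then $\cl\alpha\circ\cl\beta\subseteq\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma=K^\perp$. For (1), apply $\W$ or $\rn{C}$ in each test of $K$. In (2), the first set is defined by the tests $T\{Z\{\square\}\}$ with $T\in K$. The second is the intersection of such sets for the nests $\square\circ Y$ with $Y\in\alpha$. In (3), $\alpha$ is contained in the closed set $\beta\lol_\circ\gamma$, so $\cl\alpha\circ\beta\subseteq\gamma$. By commutativity, the same step replaces $\beta$ by $\cl\beta$. \qed
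\end{proof}

\begin{definition}[Interpretation]
Each unpolarised formula denotes a closed set:
\begin{align*}
\sem{A} &:= \cl{\{A\}}\quad(A\text{ positive})
& \sem{A} &:= \UU(A)\quad(A\text{ negative})\\
\sem{\bot} &:= \cl{\{\,\}}
& \sem{\phi\lor\psi} &:= \cl{\sem\phi\cup\sem\psi}\\
\sem{1_\circ} &:= \cl{\{\emp_\circ\}}
& \sem{\phi\otimes_\circ\psi} &:= \cl{\sem\phi\circ\sem\psi}\\
&& \sem{\phi\lol_\circ\psi} &:= \sem\phi\lol_\circ\sem\psi
\end{align*}
For nests, $\sem{\emp_\circ}:=\{\emp_\circ\}$ and $\sem{\Gamma\circ\Delta}:=\sem\Gamma\circ\sem\Delta$. A polarised formula or nest has the interpretation of its depolarisation.
\end{definition}

This is well defined on nests, because the operations $\circ$ on sets inherit the commutative monoid laws. We also have
\begin{equation}\label{eq:meet}
\sem\top=\text{the set of all neutral nests},
\qquad
\sem{\phi\land\psi}=\sem\phi\cap\sem\psi .
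\end{equation}
Indeed, by Lemma~\ref{lem:closed}(1), $\sem\top$ contains every $\emp_++Y$, and the closed set $\sem\phi\cap\sem\psi$ contains $\sem\phi+\sem\psi$. Conversely, if $X\in\sem\phi\cap\sem\psi$, then $\sem{\phi\land\psi}$ contains $X+X$, and hence $X$.

\begin{lemma}[Validity]\label{lem:valid}
If $\Gamma\seq\chi$ is provable in $\lbi$, then $\sem\Gamma\subseteq\sem\chi$.
\end{lemma}
\begin{proof}
We use induction on the proof. The case $\rn{Ax}$ is trivial. The cases $\rr{1}$, $\rr\otimes$ and $\rr\lor$ hold because $\alpha\subseteq\cl\alpha$, and $\rr\lol$ holds by the definition of $\lol_\circ$ on sets.

Every other rule acts at the hole of some $\Gamma\{\square\}\seq\chi$. Putting $\sem\square:=\{\square\}$ makes $\sem{\Gamma\{\square\}}$ a set of neutral nests with a hole, and $\sem{\Gamma\{\Delta\}}$ is obtained by filling these with the members of $\sem\Delta$. The set
\[
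\delta := \{X : Z\{X\}\in\sem\chi\text{ for all }Z\{\square\}\in\sem{\Gamma\{\square\}}\}
\]
is closed by Lemma~\ref{lem:closed}(2), and for every $\Delta$,
\[
\sem{\Gamma\{\Delta\}}\subseteq\sem\chi
\quad\text{if and only if}\quad
\sem\Delta\subseteq\delta .
\]
For $\lr\bot$, $\lr{1}$, $\lr\otimes$ and $\lr\lor$, the principal formula denotes the closure of a set which, by the premisses, is contained in $\delta$. The cases $\W$ and $\rn{C}$ are Lemma~\ref{lem:closed}(1) for $\delta$. For $\lr\lol$, the premisses give $\sem\Delta\circ\sem{\phi\lol_\circ\psi}\subseteq\sem\psi\subseteq\delta$. For $\rn{cut}$, they give $\sem\Delta\subseteq\sem\phi\subseteq\delta$. \qed
\end{proof}

\subsection{Completeness of $\fbi+\W$}\label{sec:comp}

It remains to turn an inclusion $\sem\Gamma\subseteq\sem N$ into a focused proof. We first name the neutral nests into which the unfocused left rules decompose $\Gamma$.

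\begin{definition}[Patterns]
The set $|\Gamma|$ of \emph{patterns} of a positive nest is given by
\begin{gather*}
|L| := \{L\},
\qquad |\bot| := \{\,\},
\qquad |P\lor Q| := |P|\cup|Q|,\\
|1_\circ| := |\emp_\circ| := \{\emp_\circ\},
\qquad |P\otimes_\circ Q| := |P|\circ|Q|,
\qquad |\Gamma\circ\Delta| := |\Gamma|\circ|\Delta| .
\end{gather*}
\end{definition}

\begin{lemma}[Patterns]\label{lem:pat}
If $|\Gamma|\subseteq\UU(N)$, then $\vdash\Gamma\seq N$.
\end{lemma}
\begin{proof}
We use induction on the number of connectives and logical constants in $\Gamma$. If $\Gamma$ is neutral, then $|\Gamma|=\{\Gamma\}$. Otherwise $\Gamma\seq N$ is the conclusion of $\lr\bot$, $\lr\lor$, $\lr{1}$ or $\lr\otimes$. In each premiss $\Gamma'\seq N$, the nest $\Gamma'$ is smaller and $|\Gamma'|\subseteq|\Gamma|$. \qed
\end{proof}

The two focused judgements determine a set of nests and a set of tests:
\[
\VV(P) := \{X : {}\vdash X\seq\foc P\},
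\qquad
\KK(N) := \{T : {}\vdash T\{Y+\foc N\}\text{ for every }Y\}.
\]
The nest $Y$ makes room for what $\lr\to$ leaves beside the focus. Because of it, we never have to weaken a focused sequent.

\begin{lemma}[Bounds]\label{lem:bounds}
For every positive $P$ and every negative $N$,
\[
|P| \overset{\mathrm{(a)}}{\subseteq} \sem P \overset{\mathrm{(b)}}{\subseteq} \cl{\VV(P)}
\qquad\text{and}\qquad
\KK(N)^\perp \overset{\mathrm{(c)}}{\subseteq} \sem N \overset{\mathrm{(d)}}{\subseteq} \UU(N).
\]
\end{lemma}
\begin{proof}
We prove the four inclusions together by induction on the polarised formula. Every appeal to (a)--(d) below concerns an immediate subformula. Recall that $\sem{\dn N}=\sem N$ and $\sem{\up P}=\sem P$.

\medskip\noindent\textbf{Inclusion (a).}
Let $P=\dn N$. For $T\in\KK(N)$, taking $Y=\emp_+$ gives $\vdash T\{\foc N\}$, and $\lr\dn$ gives $\vdash T\{\dn N\}$. So $\dn N\in\KK(N)^\perp\subseteq\sem N$ by (c). In every other case the clause for $|P|$ is the clause for $\sem P$ without the closure, and (a) for the subformulas suffices.

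\medskip\noindent\textbf{Inclusion (b).}
If $P=\dn N$, then $\sem N\subseteq\UU(N)\subseteq\VV(P)$ by (d) and $\rr\dn$. In every other case $\sem P$ is defined as the closure of a set, and it suffices to place that set in $\cl{\VV(P)}$.
\begin{itemize}
\item $P=\bot$. The set is empty.
\item $P=A^+$, $\top^+$ or $\top^*$. Its one element is in $\VV(P)$ by $\rn{Ax}^+$, $\rr{\top^+}$ or $\rr{\top^*}$.
\item $P=P_1\lor P_2$. By (b) and $\rr\lor$, we have $\sem{P_i}\subseteq\cl{\VV(P_i)}\subseteq\cl{\VV(P)}$.
\item $P=P_1\otimes_\circ P_2$. The rule $\rr{\land^+}$ or $\rr{*}$ gives $\VV(P_1)\circ\VV(P_2)\subseteq\VV(P)$. Hence $\sem{P_1}\circ\sem{P_2}\subseteq\cl{\VV(P)}$ by (b) and Lemma~\ref{lem:closed}(3).
\end{itemize}

\noindent\textbf{Inclusion (c).}
\begin{itemize}
\item $N=A^-$. The test $\square\seq A^-$, which defines $\sem N$, is in $\KK(N)$ by $\rn{Ax}^-$.
\item $N=\top^-$. This is immediate from (\ref{eq:meet}).
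\item $N=N_1\land^-N_2$. The rule $\lr{\land^-}$ gives $\KK(N_i)\subseteq\KK(N)$. So $\KK(N)^\perp\subseteq\sem{N_i}$ for both $i$ by (c), and (\ref{eq:meet}) applies.
\item $N=\up P$. Write the closed set $\sem P$ as $K^\perp$; it suffices to show $K\subseteq\KK(N)$. Take $T\in K$ and any $Y$. Every $X\in|P|$ passes $T$ by (a), so $\vdash T\{Y+X\}$ by $\W$. Lemma~\ref{lem:pat} gives $\vdash T\{Y+P\}$, and $\lr\up$ gives $\vdash T\{Y+\foc{N}\}$.
\item $N=P\lol_\circ M$. Take $Z\in\VV(P)$ and $T\in\KK(M)$. For any $Y$, use the first of these inferences if $\circ$ is $+$, and the second if it is $\times$:
\[
\infer[\lr\to]{T\{Z+Y+\foc N\}}{Z\seq\foc P & T\{Z+Y+\foc M\}}
\qquad
\infer[\lr\wand]{T\{Z\times(Y+\foc N)\}}{Z\seq\foc P & T\{\foc M\}}
\]
The premisses are provable by the choice of $Z$ and $T$, so the test $T\{Z\circ\square\}$ is in $\KK(N)$. Thus $Z\circ X$ passes $T$ for every $X\in\KK(N)^\perp$. With (c), this shows
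\[
\VV(P)\circ\KK(N)^\perp\subseteq\KK(M)^\perp\subseteq\sem M .
\]
By (b) and Lemma~\ref{lem:closed}(3), $\sem P\circ\KK(N)^\perp\subseteq\sem M$; that is, $\KK(N)^\perp\subseteq\sem N$.
\end{itemize}

\noindent\textbf{Inclusion (d).}
\begin{itemize}
\item $N=A^-$. This holds by definition.
\item $N=\top^-$. Use $\rr{\top^-}$.
\item $N=N_1\land^-N_2$. By (\ref{eq:meet}), (d) and $\rr{\land^-}$, we have $\sem N\subseteq\UU(N_1)\cap\UU(N_2)\subseteq\UU(N)$.
\item $N=\up P$. The closed set $\UU(N)$ contains $\VV(P)$ by $\rr\up$, so it contains $\sem P$ by (b).
\item $N=P\lol_\circ M$. For $X\in\sem N$, (a) and (d) give
\[
|X\circ P|\subseteq\{X\}\circ\sem P\subseteq\sem M\subseteq\UU(M).
\]
So $\vdash X\circ P\seq M$ by Lemma~\ref{lem:pat}, and $\vdash X\seq N$ by $\rr\lol$. \qed
\end{itemize}
\end{proof}

\begin{example}
Let $P=A^+\lor B^+$. The nest $\dn\up P$ is not in $\VV(P)$, since a right focus must choose a disjunct at once. The axiom $\rn{P}$ would put it there by stipulation. Inclusions (a) and (b) show that it already lies in $\cl{\VV(P)}$, which is all that completeness requires.
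\end{example}

\begin{theorem}[Completeness]\label{thm:comp}
Let $\Gamma\seq N$ be any unfocused sequent. If $\floor{\Gamma\seq N}$ is provable in $\elbi$, or more generally in $\lbi$ with $\rn{cut}$, then $\Gamma\seq N$ has a proof in $\fbi+\W$ that uses neither $\rn{P}$ nor $\rn{N}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:bounds}(a) for each formula of $\Gamma$, Lemma~\ref{lem:valid} and Lemma~\ref{lem:bounds}(d) give, in turn,
\[
|\Gamma|\subseteq\sem\Gamma\subseteq\sem N\subseteq\UU(N).
\]
Hence $\vdash\Gamma\seq N$ by Lemma~\ref{lem:pat}. \qed
\end{proof}

The focusing principle therefore holds for BI under every polarisation. The cut-elimination results on which the syntactic argument depends now follow from it.

\begin{corollary}[Cut-elimination]
Every sequent provable in $\lbi$ has a $\rn{cut}$-free proof. Moreover, no new unfocused sequent becomes provable in $\fbi+\W$ when one adds rules whose depolarisations are instances of $\rn{cut}$.
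\end{corollary}
\begin{proof}
For the first claim, polarise the sequent and apply Theorem~\ref{thm:comp}, then Theorem~\ref{thm:sound}. For the second, a proof with the added rules depolarises to a proof in $\lbi$, as in Theorem~\ref{thm:sound}, and Theorem~\ref{thm:comp} applies. \qed
\end{proof}

\section{Conclusion}\label{sec:conc}

The focusing principle for BI follows from the validity of $\lbi$ in one model and from four inclusions proved by induction on formulas. Deep contraction, which needs its own component in the termination measure of~\cite{GM21}, enters only through Lemma~\ref{lem:closed}(1). Weakening must be available on neutral sequents, but neither structural rule is needed within a phase.

For the corrected calculus, the theorem answers the question in~\cite{GM21} about the axioms $\rn{P}$ and $\rn{N}$: both can be dropped, and no weakly focused or synthetic calculus is needed to see it. The proof does not use $\lr{\top^-}$ either.

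The choice of structural steps between phases remains unconstrained. Since BI is undecidable~\cite{GJKR26}, no complete and effective restriction of them can make search always terminate. It would nonetheless be useful to know how far they can be absorbed into the focused rules, as Arisaka~\cite{Ari16} does for the unfocused ones.

\end{document}
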